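\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}

\title[Random walk in a high density environment]{Random walk in a high density dynamic random environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A green particle moves on $\Z^d$ through a Poisson field of red particles, of
density $\mu$, which perform independent simple random walks. Its jumps are
drawn from a kernel $p'$ on occupied sites and from a kernel $p''$ on empty
sites. Den Hollander, Kesten and Sidoravicius proved by multi-scale
renormalization that its empirical speed approaches the mean of $p'$ as
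$\mu\to\infty$. We give a short elementary proof, for all $d\geq1$ and all
finite-range kernels. We show that, uniformly in time, the green particle sits
on an empty site with probability at most $Ce^{-c\mu}$. This follows from a
Chernoff bound and a union bound, applied to conditional expectations of the
occupation numbers.
\end{abstract}

\maketitle

\section{Introduction and background}
\label{S1}

\subsection{Model and main theorem}

Fix $d\geq1$ and $\mu>0$. At time $0$, the sites of $\Z^d$ carry independent
Poisson($\mu$) numbers of \emph{red} particles, which then move as independent
continuous-time simple random walks of rate $1$. Let $N(x,t)$ count the red
particles at site $x$ at time $t$. For every $t\geq0$ the variables $N(x,t)$,
$x\in\Z^d$, are again independent and Poisson($\mu$).

A \emph{green} particle starts from the origin and jumps at the rings of an
independent Poisson clock of rate $1$. Its displacement has law $p'(0,\cdot)$
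if its current site carries a red particle, and law $p''(0,\cdot)$ if that site
is empty. Here $p'$ and $p''$ are finite-range random walk kernels, with means
\[
v'=\sum_{z\in\Z^d}z\,p'(0,z),\qquad v''=\sum_{z\in\Z^d}z\,p''(0,z).
\]
Let $R$ be an upper bound for the Euclidean length $\|z\|$ of their jumps. The
position of the green particle at time $t$ is denoted by $\kG(t)$, and
$P^\mu$, $E^\mu$ refer to the joint law of all the particles. The purpose of
this note is to give a simple proof of the main result of \cite{dHKS}.

\begin{theo}[den Hollander, Kesten and Sidoravicius]
\label{thm1}
For every $\ep>0$,
\[
\lim_{\mu\to\infty}\limsup_{t\to\infty}
P^\mu\{\|t^{-1}\kG(t)-v'\|>\ep\}=0 .
\]
\end{theo}

The proof gives a rate. With constants $C,c>0$ that depend only on $d$ and $R$,
\begin{equation}
\label{rate}
E^\mu\|t^{-1}\kG(t)-v'\|\leq R\,t^{-1/2}+2RC\,e^{-c\mu},
\qquad t>0,\ \mu\geq1 .
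\end{equation}
In particular, $t$ and $\mu$ may tend to infinity in any manner.

\subsection{Discussion}

We must show that the green particle is seldom on an empty site. A given site
is empty at time $t$ with probability $e^{-\mu}$. However, $\kG(t)$ depends on
the red particles, and a union bound over its possible values is useless when
$t$ is large.

We therefore look backwards from time $t$. Think of the conditional
expectation of $N(x,t)$, given the history up to time $t-r$, as a
\emph{forecast} with lag $r$. A forecast made before time $0$ equals $\mu$. If
$x$ is empty at time $t$, then the forecast with lag $0$ equals $0$. Hence,
along a geometric sequence of lags, the forecast must \emph{drop} at some step.
A forecast with lag $r$ is an average over many sites, so a drop at this lag
has a conditional probability that is stretched exponentially small in $r$,
whatever happened earlier. The green particle, meanwhile, typically moves a
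distance $O(r)$ during the step in question. A union bound over the sites
within its reach thus costs little, and the cost does not depend on $t$.

A sequence of scales is still present, but only as the index of one convergent
series. There are no space-time blocks, no counting of paths or lattice
animals, no decoupling inequality and no recursion between scales. The
saving comes from working at a single time $t$, and from using that the green
particle cannot see the future.

\subsection{Literature}

The proof in \cite{dHKS}, written out there for $d=1$ and nearest-neighbor
kernels, has three parts. It imports from Kesten and Sidoravicius
\cite[Proposition 8]{KeSi} a bound on the number of bad blocks met by an
arbitrary path. It checks that the estimates behind this bound are uniform in
$\mu$. It then handles the good blocks by a lattice animal argument. For the
discrete-time model, other renormalization schemes, based on sprinkling and
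decoupling, were developed by Hil\'ario et al.\ \cite{HHSST} for $d=1$ and by
Blondel et al.\ \cite{BHSST} for all $d$. In particular,
\cite[Proposition 4.2]{BHSST} shows that at high density all paths of bounded
speed spend most of their time on well occupied sites. Combined with
regeneration times, these schemes give a strong law and a central limit theorem
at high density when $v'\neq0$.

Other papers study the existence of a speed at a given density. See
\cite{HKT,CKP} for $d=1$, and Bethuelsen and V\"ollering \cite{BV} for a
discrete-time result in $d\geq5$ that rests on mixing estimates rather than
renormalization. The earlier proofs of the high density limit that we know of
all use renormalization.

The closest source for our argument is \cite{KeSi}. Density thresholds that
increase with the scale come from there. So does the idea of bounding the
probability that a good density at one scale is followed by a bad density at
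the next smaller scale: Proposition~\ref{prop1} below is an analogue of
\cite[Lemma 6]{KeSi}. Related estimates for the exclusion process are in
\cite{HS}. A union bound over the sites that the walk can reach is used, for
rapidly mixing environments, in \cite[Lemma 5.2]{RV}. Matching the size of an
increment with the number of its possible locations, scale by scale, is the
classical idea of chaining (see e.g.\ \cite{Du}). The martingale step in
Section~\ref{S4} is the same as in \cite{dHKS}. What we add is to apply these
ideas to the forecasts of a single occupation number. No result from the
papers above is used in the proof.

\subsection{Open problems and outline}

Our argument does not address the existence of a limiting speed for fixed
$\mu$. Unlike \cite{KeSi,BHSST}, it also says nothing about paths chosen with
knowledge of the future of the red particles. It would be interesting to adapt
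it to environments such as the zero-range process, where the forecasts are no
longer linear in the occupation numbers.

Section~\ref{S2} collects two elementary estimates and defines forecasts and
drops. Section~\ref{S3} bounds the probability of a drop, and then the
probability that the green particle is on an empty site. Section~\ref{S4}
completes the proof of Theorem~\ref{thm1}. Appendix~\ref{appA}, which is not
needed for the theorem, derives an almost sure version.

\section{Preparations}
\label{S2}

\noindent
{\bf 1.}
For $s\geq0$, let $\kF(s)$ be the sigma-field generated by the paths of all
the particles, red and green, up to time $s$. Given $\kF(s)$, the red particles
continue as independent simple random walks, since the green path up to time
$s$ is a function of the red paths up to time $s$ and of independent
randomness. For $s<0$, let $\kF(s)$ be trivial and put $\kG(s)=0$. Since the
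green particle jumps at rate $1$,
\begin{equation}
\label{speed}
E^\mu\{\|\kG(t)-\kG(s)\|\mid\kF(s)\}\leq R\,(t-s),\qquad s\leq t .
\end{equation}

\medskip\noindent
{\bf 2.}
Let $q_r(x)$ be the probability that a red particle is displaced by $x$ in
time $r$. Apply Fourier inversion to the first coordinate and use that
$1-\cos\varphi\geq2\varphi^2/\pi^2$ on $[-\pi,\pi]$. This gives the standard
bound
\begin{equation}
\label{heat}
q_r(x)\leq\frac1{2\pi}\int_{-\pi}^{\pi}e^{-r(1-\cos\varphi)/d}\,d\varphi
\leq\sqrt{d/r},\qquad r>0,\ x\in\Z^d .
\end{equation}

\medskip\noindent
{\bf 3.}
The following lemma is the usual first step of a Chernoff bound.

\begin{lem}
\label{lem1}
Let $u\geq0$, $s\leq u$ and $0<\theta\leq1$. Let $f\colon\Z^d\to[0,\theta]$ be
summable, and put $X=\sum_yf(y)N(y,u)$. Then
\[
E^\mu\{e^{-X}\mid\kF(s)\}\leq
\exp\big[-(1-\tfrac12\theta)\,E^\mu\{X\mid\kF(s)\}\big].
\]
\end{lem}

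\begin{proof}
We use that $1-e^{-\xi}\geq(1-\frac12\theta)\xi$ for $\xi\in[0,\theta]$.
Suppose that $s\geq0$. Then $X=\sum_i\xi_i$, where $\xi_i$ is the value of $f$
at the position of the $i$-th red particle at time $u$. Given $\kF(s)$, the
$\xi_i$ are independent, and
\[
E^\mu\{e^{-\xi_i}\mid\kF(s)\}
\leq1-(1-\tfrac12\theta)E^\mu\{\xi_i\mid\kF(s)\}
\leq\exp\big[-(1-\tfrac12\theta)E^\mu\{\xi_i\mid\kF(s)\}\big].
\]
Take the product over $i$. If $s<0$, then there is no conditioning, and the
$N(y,u)$ are independent and Poisson($\mu$). Hence
\[
E^\mu\{e^{-X}\}=\exp\Big[-\mu\sum_y\big(1-e^{-f(y)}\big)\Big]
\leq\exp\big[-(1-\tfrac12\theta)E^\mu\{X\}\big].\qedhere
\]
\end{proof}

\noindent
{\bf 4.}
Fix $t\geq0$. Define lags $r_0=0$ and $r_k=64^kd$ for $k\geq1$, so that, by
\eqref{heat},
\begin{equation}
\label{flat}
q_{r_k}(x)\leq8^{-k},\qquad k\geq0,\ x\in\Z^d .
\end{equation}
Put $t_k=t-r_k$. The $k$-th \emph{forecast} at site $x$ is
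\begin{equation}
\label{forecast}
M_k(x)=E^\mu\{N(x,t)\mid\kF(t_k)\}=
\begin{cases}
\sum_yq_{r_k}(x-y)N(y,t_k),&t_k\geq0,\\
\mu,&t_k<0 .
\end{cases}
\end{equation}
We compare it with the threshold $a_k=(1-2^{-k})\mu$, and define the
\emph{drop}
\[
A_k(x)=\{M_{k+1}(x)>a_{k+1},\ M_k(x)\leq a_k\},\qquad k\geq0 .
\]
If $N(x,t)=0$, then $M_0(x)=0=a_0$, while $M_k(x)=\mu>a_k$ for all large $k$.
Taking the largest $k$ with $M_k(x)\leq a_k$, we see that
\begin{equation}
\label{cover}
\{N(x,t)=0\}\subset\bigcup_{k\geq0}A_k(x).
\end{equation}

\section{Two propositions}
\label{S3}

\subsection{First proposition}

A drop at a given site is unlikely, uniformly in the past.

\begin{prop}
\label{prop1}
For all $t\geq0$, $k\geq0$ and $x\in\Z^d$,
\[
P^\mu\{A_k(x)\mid\kF(t_{k+1})\}\leq e^{-\mu2^k/8}.
\]
\end{prop}

\begin{proof}
We may assume that $t_k\geq0$, since otherwise $A_k(x)$ is empty. Put
$\theta=2^{-k-1}$ and $\lambda=8^k\theta$. By \eqref{flat} and
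\eqref{forecast}, Lemma~\ref{lem1} applies to $X=\lambda M_k(x)$, with $u=t_k$
and $s=t_{k+1}$. By the tower property,
$E^\mu\{X\mid\kF(t_{k+1})\}=\lambda M_{k+1}(x)$. Hence, on the
$\kF(t_{k+1})$-measurable event $\{M_{k+1}(x)>a_{k+1}\}$, Markov's inequality
for $e^{-X}$ gives
\[
P^\mu\{M_k(x)\leq a_k\mid\kF(t_{k+1})\}
\leq\exp\big[\lambda a_k-\lambda(1-\tfrac12\theta)a_{k+1}\big].
\]
Since $a_{k+1}-a_k=\theta\mu$ and $a_{k+1}\leq\mu$, the exponent is at most
$-\frac12\lambda\theta\mu=-\mu2^k/8$.
\end{proof}

\subsection{Second proposition}

We now replace the given site by the position of the green particle.

\begin{prop}
\label{prop2}
Let $c=1/(8(d+1))$. There is a constant $C=C(d,R)$ such that
\[
P^\mu\{N(\kG(t),t)=0\}\leq Ce^{-c\mu},\qquad t\geq0,\ \mu\geq1 .
\]
\end{prop}

\begin{proof}
Fix $k\geq0$ and $D\geq1$. If $A_k(\kG(t))$ occurs, then either
$\|\kG(t)-\kG(t_{k+1})\|>D$, or $A_k(x)$ occurs for some site $x$ within
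distance $D$ of $\kG(t_{k+1})$. There are at most $(3D)^d$ such sites, and they
are determined by $\kF(t_{k+1})$. Markov's inequality with \eqref{speed}, and
Proposition~\ref{prop1}, therefore give
\[
P^\mu\{A_k(\kG(t))\mid\kF(t_{k+1})\}
\leq\frac{Rr_{k+1}}{D}+(3D)^d\,e^{-\mu2^k/8}.
\]
Choose $D=e^{c\mu2^k}$ to get
\begin{equation}
\label{onescale}
P^\mu\{A_k(\kG(t))\mid\kF(t_{k+1})\}
\leq\delta_k,\qquad \delta_k=(Rr_{k+1}+3^d)\,e^{-c\mu2^k}.
\end{equation}
By \eqref{cover}, $P^\mu\{N(\kG(t),t)=0\}\leq\sum_k\delta_k$. For $\mu\geq1$
this sum is at most $Ce^{-c\mu}$, where
\[
C=\sum_{k\geq0}(64^{k+1}dR+3^d)\,e^{-c(2^k-1)}<\infty .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{S4}

\begin{proof}
Let $H(t)=\int_0^t1\{N(\kG(s),s)=0\}\,ds$ be the time that the green particle
spends on empty sites up to time $t$. Its drift is $v'$ on occupied sites and
$v''$ on empty sites, so the compensated sum of its jumps,
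\[
Y(t)=\kG(t)-tv'-(v''-v')H(t),
\]
is a martingale. The jumps occur at rate $1$ and have length at most $R$, so
$E^\mu\|Y(t)\|^2\leq R^2t$. Since $\|v''-v'\|\leq2R$,
\begin{equation}
\label{split}
\|t^{-1}\kG(t)-v'\|\leq t^{-1}\|Y(t)\|+2R\,t^{-1}H(t).
\end{equation}
Proposition~\ref{prop2} gives $E^\mu\{H(t)\}\leq Ce^{-c\mu}t$ for $\mu\geq1$.
Taking expectations in \eqref{split}, we obtain \eqref{rate}. By Markov's
inequality,
\[
\limsup_{t\to\infty}P^\mu\{\|t^{-1}\kG(t)-v'\|>\ep\}
\leq2RC\ep^{-1}e^{-c\mu},
\]
which tends to $0$ as $\mu\to\infty$.
\end{proof}

\appendix

\section{An almost sure version}
\label{appA}

Renormalization also yields information as $t\to\infty$ for a fixed large
$\mu$. Since \eqref{onescale} is a conditional estimate, so does our argument.

\begin{prop}
For every $\mu\geq1$, $P^\mu$-almost surely,
\[
\limsup_{t\to\infty}\|t^{-1}\kG(t)-v'\|\leq2RCe^{-c\mu}.
\]
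\end{prop}

\begin{proof}
For each $t\geq0$, let $I_k(t)$ be the indicator of the event $A_k(\kG(t))$
defined with that $t$. It is $\kF(t)$-measurable. Put
\[
Z_k(t)=I_k(t)-E^\mu\{I_k(t)\mid\kF(t-r_{k+1})\},
\]
taking a jointly measurable version. By \eqref{onescale},
$I_k(t)\leq\delta_k+Z_k(t)$ and $E^\mu\{Z_k(t)^2\}\leq\delta_k$. Hence, by
\eqref{cover},
\[
H(T)\leq Ce^{-c\mu}T+W(T),\qquad
W(T)=\sum_{k\geq0}\Big|\int_0^TZ_k(t)\,dt\Big| .
\]
The variables $Z_k(s)$ and $Z_k(t)$ are orthogonal when $|t-s|\geq r_{k+1}$.
So the $k$-th term of $W(T)$ has $L^2$-norm at most
$(2r_{k+1}\delta_kT)^{1/2}$, and summing over $k$ gives
$E^\mu\{W(T)^2\}=O(T)$. By the Borel--Cantelli lemma, $W(n^2)/n^2\to0$ almost
surely. Since $H$ is non-decreasing, $\limsup_TH(T)/T\leq Ce^{-c\mu}$ almost
surely. Finally, $Y(t)/t\to0$ almost surely, by Doob's inequality on the
intervals $[0,2^n]$ and the Borel--Cantelli lemma. The claim follows from
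\eqref{split}.
\end{proof}

\end{document}
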